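# On the measurement of Wigner's spin through the intrinsic spin coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A relativistic Stern-Gerlach apparatus measures a component of the intrinsic spin tensor, and its predictions differ from those of Wigner's spin. This has been taken to mean that electromagnetic fields cannot measure Wigner's spin on a superposition of momenta. Here we show that they can, to any accuracy, through the same coupling. For a neutral spin-half particle of bounded energy, a fixed sequence of $O(\log^2(1/\epsilon))$ classical plane-wave pulses placed before the magnet reduces the discrepancy below $\epsilon$ for all states. At least of order $\log(1/\epsilon)$ pulses are necessary, and no finite sequence is exact. Without an energy bound, the optimal worst-case discrepancy is $1/\sqrt2$ for any number of pulses. The rotations generated by Wigner's spin, however, can be approximated uniformly over all momenta.

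## I. Introduction

Relativistic quantum information theory usually encodes a qubit in Wigner's spin $\hat S$, whose statistics are summarized by a reduced spin density matrix [1]. Electromagnetic fields couple to a different quantity, the intrinsic spin tensor $\hat S^{ab}$, through an interaction proportional to $F^{ab}\hat S_{ab}$ [2]. Taillebois and Avelar [3] compared the two for momentum eigenstates crossing a single Stern-Gerlach apparatus. They found velocity-dependent discrepancies and noted that no realistic interaction is known to measure $\hat S$ on arbitrary states.

Other work points the same way. Saldanha and Vedral [4] concluded that spin cannot be measured independently of momentum, and expected this to hold for every procedure based on electromagnetic coupling. Palmer, Takahashi and Westman [5] derived the Stern-Gerlach observable from the Dirac equation and found that the reduced density matrix does not give its statistics.

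The known alternatives use other resources. One may measure the momentum and then adapt the apparatus (see Ref. [6]), but this destroys the superposition. Giacomini, Castro-Ruiz and Brukner [7] define the measurement in a quantum rest frame, and work out relativistic motion along one axis with the field perpendicular to it. In recent field-theoretic detector models, the measured spin operator depends on the detection kernel [8].

Here we keep the coupling and the magnet of Ref. [3], and let the particle first cross a sequence of classical plane waves. The sequence does not depend on the state and does not change the momentum. We prove that the discrepancy can then be made arbitrarily small for all three-dimensional wave packets of bounded energy, and we bound the number of pulses from both sides.

Several tools are borrowed. The Dirac-Pauli equation has long been known to be solvable in a plane wave [9,10], and the net spin rotation of an electron in such a pulse was studied recently in Ref. [11]. Compensating an unknown parameter with noncommuting rotations is the idea of ensemble control [12]. We use its quantitative form, quantum signal processing [13,14], in a nested way, as in Ref. [15]. What is new is the construction that extracts Wigner's axis from these pulses, together with the resulting bounds.

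Section II describes the pulses and the rotations that can be composed from them. Section III states and proves the results, and Section IV discusses their consequences and limitations.

## II. Intrinsic spin in plane-wave pulses

We set $\hbar$, the speed of light and the mass equal to one. States are two-component wave functions $\xi(p)$ in Wigner's basis, so that $\hat S=\sigma/2$. With $\gamma=\sqrt{1+|p|^2}$, the components of the intrinsic tensor are $\hat\Sigma=\gamma\hat S_\perp+\hat S_\parallel$ and $\hat{\mathcal V}=p\times\hat S$, where $\parallel$ and $\perp$ refer to $p$ [3]. For a neutral particle of magnetic moment $\mu\ne0$, the coupling is

$$
\hat H_I=-2\mu\,(B\cdot\hat\Sigma+E\cdot\hat{\mathcal V})=-\mu\,B_0\cdot\sigma,\qquad
B_0=\gamma B-\frac{(p\cdot B)\,p}{\gamma+1}+E\times p. \tag{1}
$$

The vector $B_0$ is the magnetic field in the rest frame.

We label momenta by the point $x=p/(\gamma+1)$ of the open unit ball, so that

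$$
p=\frac{2x}{1-|x|^2},\qquad \gamma=\frac{1+|x|^2}{1-|x|^2}.
$$

A vector $a$ is identified with the quaternion $-ia\cdot\sigma$. Then $ab=-a\cdot b+a\times b$, and the operator norm is the Euclidean norm. For a unit vector $a$, the rotation by $\alpha$ about $a$ is $R_a(\alpha)=\cos\frac\alpha2+a\sin\frac\alpha2$. We write $V[a]=VaV^{-1}$. In particular, $u[a]=2(u\cdot a)u-a$ for a unit vector $u$.

### A. Eigenstates of $\hat\Sigma^3$

A magnet aligned with $e_3$ measures the sign of $\hat\Sigma^3$. By Eq. (1), its projectors are $(1\pm h\cdot\sigma)/2$, where

$$
h=\frac{\beta}{|\beta|},\qquad \beta=(1+|x|^2)e_3-2x_3x,\qquad |\beta|=|e_3-x|\,|e_3+x|\le1+|x|^2. \tag{2}
$$

Wigner's component $\hat S^3$ corresponds instead to the constant axis $e_3$.

### B. Exact action of a pulse

Consider a vacuum plane wave travelling along the unit vector $k$. Its fields depend on the space-time point $X$ only through $\tau=\kappa\cdot X$, with $\kappa=(1,k)$. They satisfy $B\perp k$ and $E=B\times k$, and vanish outside a finite interval of $\tau$.

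In the Dirac-Pauli equation

$$
\left(i\gamma^a\partial_a-1-\tfrac\mu2\sigma^{ab}F_{ab}\right)\psi=0,
$$

set $\psi=e^{-ip\cdot X}Z(p)\xi(\tau)$. Here $Z$ is the $4\times2$ matrix of boosted rest spinors, with $\bar ZZ=1$. Writing $N_\kappa=\gamma^a\kappa_a$, the equation becomes

$$
iN_\kappa Z\xi'-\tfrac\mu2\sigma^{ab}F_{ab}Z\xi=0 .
$$

Since $F_{ab}=\kappa_af_b-\kappa_bf_a$ with $\kappa\cdot f=0$, both terms lie in the two-dimensional range of $N_\kappa$. The matrix $\bar Z$ is injective on this range, because $\bar ZN_\kappa Z=\gamma-k\cdot p>0$. We may therefore multiply by $\bar Z$ without loss. Evaluating the Pauli term in the rest frame, we obtain the exact equation

$$
i(\gamma-k\cdot p)\,\xi'=\hat H_I\,\xi . \tag{3}
$$

For this wave, Eq. (1) gives $B_0=(\gamma-k\cdot p)B+(p\cdot B)(k-x)$. Also,

$$
\gamma-k\cdot p=\frac{|k-x|^2}{1-|x|^2},\qquad p\cdot B=-\frac{2(k-x)\cdot B}{1-|x|^2}.
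$$

Hence $B_0=-(\gamma-k\cdot p)\,u_k[B]$, where

$$
u_k=\frac{k-x}{|k-x|}.
$$

The Doppler factor cancels in Eq. (3), which reduces to $\xi'=\mu\,u_kBu_k^{-1}\xi$. A pulse thus preserves the momentum and acts on the spin as

$$
G=u_k\,g\,u_k^{-1}, \tag{4}
$$

where $g\in SU(2)$ is the ordered exponential of $\mu\int B\,d\tau$. This element does not depend on the momentum. Up to a constant factor, $u_k$ is Melosh's rotation to the light-front basis [16].

Every $g$ can be obtained, since Euler's decomposition needs only two perpendicular polarizations. One may also require $\int B\,d\tau=0$. Indeed, a linearly polarized segment of area $2\pi/\mu$ acts trivially, and finitely many such segments can cancel any transverse vector area.

### C. Composite rotations

Throughout, $0<\epsilon<1/3$ and $L=\log(1/\epsilon)$. Let $K$ be a subset of the ball. We use three terms.

- A function $V:K\to SU(2)$ has *order* $j$ if, for every $\epsilon$, some product of $O(L^j)$ pulses is within $\epsilon$ of $V$ everywhere on $K$.
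- A field of unit vectors $a(x)$ is an *axis of order* $j$ if $R_a(\alpha)$ has order $j$, uniformly in the constant angle $\alpha$.
- Two fields $a$ and $b$ are *linked at order* $j$ if $V[a]=b$ for some $V$ of order $j$.

Fixed finite products and inverses preserve the order. If $V$ and $a$ have order $j$, so does the axis $V[a]$. By Eq. (4), every $u_k[e]$ with constant $e$ is an axis of order 0. Any two such axes with the same $k$ are linked by one pulse.

**Lemma.** *Let $a,b$ be axes of order $j$. Suppose that $t=a\cdot b$ stays in a compact interval $I$, contained in the interior of a compact interval $J$. Let $P,Q$ be real on $J$, holomorphic and bounded by $M$ within distance $w\le1$ of $J$, and such that $P^2+(1-t^2)Q^2=1$. Then*

$$
Y=P(t)+Q(t)\,a\times b
$$

*can be approximated within $\epsilon$ by $O\big(w^{-1}\log^{j+1}\frac1{w\epsilon}\big)$ pulses. The constant depends only on $I$, $J$, $M$ and the constants of the two axes.*

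*Proof.* We use Theorems 3 and 5 of Ref. [14], which give the following. Let $\tilde P$ be an even real polynomial of degree at most $2m$, and $\tilde Q$ an odd real polynomial of degree at most $2m-1$. Assume $\tilde P^2+(1-y^2)\tilde Q^2\le1$ for $y\in[-1,1]$. Then there are phases $\phi_l$ such that

$$
e^{i\phi_0\sigma_3}\prod_{l=1}^{2m}\left(We^{i\phi_l\sigma_3}\right),\qquad W=y+i\sigma_1\sqrt{1-y^2},
$$

has component $\tilde P(y)$ along $1$ and component $\tilde Q(y)\sqrt{1-y^2}$ along $i\sigma_1$.

Write $t=\cos\theta$ and $a\times b=n\sin\theta$, taking any unit $n\perp a$ if $\sin\theta=0$. Since $n$ and $a$ are orthonormal, we may substitute them for $i\sigma_1$ and $i\sigma_3$. With $y=\cos(\theta/2)$ we have $W=R_n(\theta)$, $W[a]=b$ and $W=aW^{-1}a^{-1}$. Therefore

$$
We^{\phi a}W=R_b(2\phi+\pi)R_a(-\pi),
$$

and the whole product consists of $2m+1$ rotations by constant angles about $a$ and $b$.

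Now let $P_*,Q_*$ be real polynomials of degree less than $m$ with

$$
P_*^2+(1-t^2)Q_*^2\le1\quad\text{on }[-1,1]. \tag{5}
$$

The choice $\tilde P=P_*(2y^2-1)$, $\tilde Q=2y\,Q_*(2y^2-1)$ gives a product $Y_*$ whose projection on the span of $1$ and $n$ is $P_*+Q_*\,a\times b$.

It remains to choose the polynomials. A function bounded by $M$ in the Bernstein ellipse of parameter $\varrho$ has degree-$m_1$ approximations with error at most $2M\varrho^{-m_1}/(\varrho-1)$ [17, Theorem 8.2]. Taking $\varrho-1$ proportional to $w$, we obtain real polynomials $P_1,Q_1$ within $\delta$ of $P,Q$ on $J$, of degree $m_1=O(w^{-1}\log\frac1{w\delta})$. Chebyshev's growth bound shows that they are at most $e^{O(m_1)}$ on $[-1,1]$.

Let $\omega$ be a Bernstein polynomial, on $[-1,1]$, of the indicator of an interval strictly between $I$ and $J$. Then $0\le\omega\le1$ on $[-1,1]$. By Hoeffding's inequality, degree $O(m_1+\log\frac1\delta)$ suffices to have $\omega\ge1-\delta$ on $I\cap[-1,1]$ and $\omega\,(|P_1|+|Q_1|)\le1$ on $[-1,1]\setminus J$.

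The pair $(P_*,Q_*)=\omega\,(P_1,Q_1)/(1+2\delta)$ satisfies Eq. (5), and the projection of $Y_*$ is within $5\delta$ of $Y$. Both $Y_*$ and $Y$ are unit quaternions, so $|Y_*-Y|^2\le10\delta$. Finally, take $\delta=\epsilon^2/40$ and realize each of the $2m+1$ rotations within $\epsilon/(4m+2)$. ∎

Suppose first that $I\subset(-1,1)$. For a real analytic function $\eta$ on $I$, the choice $P=\cos(\eta/2)$, $Q=\sin(\eta/2)/\sqrt{1-t^2}$ shows that $R_n(\eta(t))$ has order $j+1$. This has three consequences.

1. The unit normal $n$ is an axis of order $j+1$.
2. The fields $a$ and $n$ are linked at order $j+1$. Indeed, $n\times a=R_n(\pi/2)[a]$ is an axis of order $j+1$, and $R_{n\times a}(-\pi/2)[a]=n$.
3. The rotation $R_a(\eta(t))$ has order $j+1$, by conjugation with this link.

Suppose next only that $I\subset(-1,1]$. The functions $\cos(\nu\theta/2)$ and $\sin(\nu\theta/2)/\sin\theta$ are even in $\theta$, hence analytic in $t$ also at $t=1$. Taking $\nu=1$ and $\nu=1/2$ gives a fourth consequence.

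4. The axis $a$ is linked at order $j+1$ to $b$ and to the bisector $(a+b)/|a+b|$.

## III. Discrepancy between Wigner's spin and the pulsed measurement

### A. Measurement setup

The particle crosses $N$ pulses and then the magnet. As in Ref. [3], the magnet is treated as an ideal projective measurement. The pulses are assumed to be well separated, so that their effect is the product

$$
U=G_N\cdots G_1
$$

of the operators (4).

Such a separation can be arranged for bounded speeds. Let pulse $j$ occupy $\tau_j\le\tau\le\tau_j+\Delta$. A particle leaving the origin with speed at most $v_0$ meets it between the times $\tau_j/(1+v_0)$ and $(\tau_j+\Delta)/(1-v_0)$. The crossings therefore occur in order if $\tau_{j+1}>(\tau_j+\Delta)(1+v_0)/(1-v_0)$. The delays are taken long enough for the tails of the packet to be negligible.

The setup measures the spin along $U^{-1}[h]$. Consider all states with $\gamma\le\Gamma$, that is,

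$$
|x|\le r=\sqrt{\frac{\Gamma-1}{\Gamma+1}} .
$$

The largest difference between an outcome probability and the one predicted for $\hat S^3$ is the norm of the difference of the two projectors,

$$
D=\tfrac12\sup_{|x|\le r}\big|h-U[e_3]\big| . \tag{6}
$$

This covers momentum superpositions, mixed states and states entangled with other systems. Let $D_N(\Gamma)$ be the infimum of $D$ over all sequences of at most $N$ pulses.

**Theorem 1.** *Let $1<\Gamma<\infty$.*

*(a) Without pulses,*
$$
D_0(\Gamma)=\frac{\sqrt\Gamma-1}{\sqrt{2(\Gamma+1)}}.
$$

*(b) There is a constant $C_\Gamma$ such that $D_N(\Gamma)\le\epsilon$ whenever $N\ge C_\Gamma\log^2(1/\epsilon)$. Six directions of propagation suffice.*

*(c) For every $N$,*
$$
D_N(\Gamma)\ge\tfrac12\lambda^{-(4N+2)},\qquad \lambda=\frac{1+\sqrt{1+r^2}}{r}.
$$

*(d) Without an energy bound, $D_N(\infty)=1/\sqrt2$ for every $N$.*

### B. Interaction with the magnet alone

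Let $\Omega$ be the angle between $h$ and $e_3$. The probability of a negative outcome found in Ref. [3] for a Wigner spin-up state is $\sin^2(\Omega/2)$, while $D_0$ is the maximum of $\sin(\Omega/2)$.

For $B=e_3$ and $E=0$, put $\nu=B_0\cdot e_3$, which ranges over $[1,\gamma]$ as the direction of $p$ varies. Equation (1) gives $|B_0|^2=(\gamma+1)\nu-\gamma$. Hence

$$
\cos^2\Omega=\frac{\nu^2}{(\gamma+1)\nu-\gamma}\ge\frac{4\gamma}{(\gamma+1)^2},
$$

with equality at $\nu=2\gamma/(\gamma+1)$. The bound decreases with $\gamma$, and setting $\gamma=\Gamma$ proves (a).

### C. Interaction with pulses and the magnet

#### 1. Synthesis of Wigner's axis

The construction rests on a geometric observation. Two directions of propagation that differ by a multiple of $e_3$ determine an axis that is perpendicular to $e_3$ for every momentum. Two such axes then determine $e_3$ itself.

For small $s>0$, let $\ell=\sqrt{1-2s^2}$ and

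$$
K_s=\{|x|<1,\ x_1\le\ell-2s\}.
$$

We use the four directions $(\ell,\pm s,\pm s)$. They are the endpoints of two chords parallel to $e_3$, with midpoints $c=(\ell,s,0)$ and $c'=(\ell,-s,0)$.

Take the first chord, with endpoints $k_\pm=c\pm se_3$, and let $x\in K_s$. The vectors $u_{k_+}$, $u_{k_-}$ and $e_3$ are parallel to the plane containing $x$ and the chord. The angle $\vartheta$ between $u_{k_+}$ and $u_{k_-}$ is the angle under which the chord is seen from $x$.

Since $|x-c|\ge2s$, we have $\vartheta\le\pi/3$. The closure of $K_s$ is compact and misses the line of the chord, so $\vartheta$ is also bounded away from zero.

Within this plane, $u[\cdot]$ is the reflection in the line of $u$. The order-0 axes $u_{k_\pm}[e_3]$ therefore lie in the plane and form the angle $2\vartheta$. By consequences 1 and 2, their unit normal $n_c$ is an axis of order 1, linked at order 1 to $u_{k_+}[e_3]$. The second chord gives $n_{c'}$ in the same way.

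Both normals are perpendicular to $e_3$. The angle between their lines is the angle under which the segment $cc'$ is seen from $(x_1,x_2,0)$. By the argument above, this angle is at most $\pi/3$ and bounded away from zero.

Their common unit normal is thus $\pm e_3$, with a constant sign because $K_s$ is connected. Exchanging $c$ and $c'$ if necessary, we take the sign to be positive. A second use of consequences 1 and 2 shows that, for one of the four directions $k$,

$$
e_3\ \text{is an axis of order 2 on }K_s,\ \text{linked at order 2 to }u_k[e_3]. \tag{7}
$$

#### 2. Transfer to the axis of the magnet

Choose $s$ with $\ell-2s\ge r$, and restrict to $|x|\le r$. The aberrated direction of a wave is the order-0 axis

$$
q_k=u_k[k]=(1-|x|^2)\frac{k-x}{|k-x|^2}-x .
$$

For $k\neq k'$,

$$
|q_k-q_{k'}|=\frac{(1-|x|^2)\,|k-k'|}{|k-x|\,|k'-x|}\ge\frac{(1-r^2)\,|k-k'|}{4}.
$$

Hence $(-q_k)\cdot q_{k'}$ stays away from $-1$, and consequence 4 applies to the pair $-q_k$, $q_{k'}$. Moreover,

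$$
q_{e_3}-q_{-e_3}=\frac{2(1-|x|^2)}{|\beta|^2}\,\beta ,
$$

so $h$ is the bisector of $q_{e_3}$ and $-q_{-e_3}$.

Together with Eq. (7), this gives a chain of links, each labelled by its order:

$$
e_3\xrightarrow{\ 2\ }u_k[e_3]\xrightarrow{\ 0\ }-q_k\xrightarrow{\ 1\ }q_{e_3}\xrightarrow{\ 1\ }h .
$$

Their product $V$ has order 2 and satisfies $V[e_3]=h$. A sequence $U$ of $O(L^2)$ pulses within $\epsilon$ of $V$ has $|h-U[e_3]|\le2\epsilon$. Only the directions $(\ell,\pm s,\pm s)$ and $\pm e_3$ were used. This proves (b).

#### 3. Lower bound on the number of pulses

Fix any sequence, with directions $k_j$ and constant factors $g_j$, and put $g=g_N\cdots g_1$. For unit vectors $n$ and $e$, consider on the line $x=zn$ the function

$$
f(z)=\frac{e\cdot\big(\beta\times U[e_3]\big)}{1+z^2}.
$$

By Eq. (4), $f$ is rational, and its denominator divides

$$
(1+z^2)\prod_{j=1}^N\left(z^2-2z\,k_j\cdot n+1\right)^2 .
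$$

It therefore has at most $4N+2$ finite poles, all on $|z|=1$. By Eqs. (2) and (6), $|f|\le2D$ on $[-r,r]$.

Now continue $f$ beyond the physical region. As $z\to+\infty$, every $u_{k_j}$ tends to $-n$, so $U\to ngn^{-1}$. Also, $\beta/(1+z^2)\to-n[e_3]$. Consequently,

$$
f(\infty)=-e\cdot n\big[e_3\times g[n[e_3]]\big].
$$

As $n$ varies, $n[e_3]$ covers the unit sphere. We can thus choose $n$ with $g[n[e_3]]\perp e_3$, and then choose $e$ so that $f(\infty)=1$.

We finish with the Bernstein-Walsh argument [18]. The map $\zeta=(z+\sqrt{z^2-r^2})/r$ takes the exterior of $[-r,r]$ onto $|\zeta|>1$. The poles of $f$ go to points $\zeta_l$ with $|\zeta_l|\le\lambda$. The function

$$
f\,\prod_l\frac{\zeta-\zeta_l}{1-\bar\zeta_l\zeta}
$$

is holomorphic in $|\zeta|>1$, including infinity, and has modulus at most $2D$ on $|\zeta|=1$. At infinity its modulus is $\prod_l|\zeta_l|^{-1}\ge\lambda^{-(4N+2)}$. The maximum principle proves (c).

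Since $h$ and $U$ are real analytic in the ball, it also follows that no finite sequence is exact on any open set of momenta.

#### 4. Unbounded energy

Consider the points $x^\pm=(\pm\delta,0,1-\delta^2)$ as $\delta\to0$. For $k\ne e_3$, the vector $u_k$ has the same limit along both curves. For $k=e_3$ the limits are $\mp e_1$, and this sign cancels in Eq. (4). Thus $U[e_3]$ has a common limit along the two curves.

On the other hand,

$$
\beta(x^\pm)=\big(\mp2\delta(1-\delta^2),\,0,\,3\delta^2-\delta^4\big),
$$

so $h\to\mp e_1$. One of these two opposite vectors is at distance at least $\sqrt2$ from the limit of $U[e_3]$. Hence $D\ge1/\sqrt2$. By (a), the magnet alone attains this value, which proves (d).

### D. Interaction with pulses alone

The obstruction in (d) comes from the magnet. It does not affect the rotations generated by Wigner's spin.

**Theorem 2.** *For every unit vector $e$ and every angle $\alpha$, there is a product $U$ of $O(L^2\log L)$ pulses, from ten directions, such that*

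$$
\big\|U-e^{-i\alpha\,e\cdot\hat S}\big\|\le\epsilon
$$

*on the whole one-particle Hilbert space. The implied constant is absolute.*

*Proof.* By rotational covariance, take $e=e_3$ and $0\le\alpha\le4\pi$. Equation (7) solves the problem on $K^+=K_s$. The directions $(-\ell,\pm s,\pm s)$ solve it in the same way on $K^-=-K_s$. We join the two solutions with a momentum-dependent switch.

Let $a=u_{e_2}[e_1]$, $a'=u_{e_3}[e_2]$ and $\Phi=a\cdot a'$. At $x=\pm e_1$ these fields are continuous, with $a=\mp e_2$ and $a'=-e_2$. Thus $\Phi(\pm e_1)=\pm1$. The complement of $K^\pm$ in the ball shrinks to $\pm e_1$ as $s\to0$. Fix $s$ so small that $\pm\Phi\ge1/2$ outside $K^\pm$.

*Rotation by the angle $\Phi$.* For any direction $k$, let $d_i=u_k[e_i]$. This is a right-handed triad of order-0 axes on the whole ball. Given another order-0 axis $v$, set

$$
t_\pm=d_1\cdot R_v(\pm\pi/6)[d_2].
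$$

Then $|t_\pm|\le1/2$, and Rodrigues' formula gives $t_--t_+=v\cdot d_3$. By consequence 3, $R_{d_1}(\nu\,v\cdot d_3)$ has order 1 for any constant $\nu$. Permuting the triad cyclically and conjugating with one pulse, we find that every $R_{d_3}(\nu\,v\cdot d_i)$ has order 1.

The order-0 products $V_\pm=R_a(\pi/2)R_{a'}(\pm\pi/2)$ have scalar parts $(1\mp\Phi)/2$. The corresponding rotations of three-space have traces $(1\mp\Phi)^2-1$. Therefore

$$
\Phi=\frac14\sum_{i=1}^3d_i\cdot\big(V_-[d_i]-V_+[d_i]\big).
$$

Each $V_\pm[d_i]$ is an order-0 axis, so $R_{d_3}(\Phi)$ has order 1.

*The switch.* The field $b=R_{d_3}(\pi/2-\Phi)[d_1]$ is an axis of order 1. The pair $d_1,b$ has unit normal $d_3$ and scalar product $t=\sin\Phi$. This value of $t$ does not depend on $k$, and $|t|\le\sin1<0.9$. Define

$$
\chi(t)=\tfrac12\big(1+\tanh(\sinh\rho t)\big),\qquad \sinh(0.4\rho)=L,
$$

so that $\rho=O(\log L)$. Since $\sin\frac12>0.4$, we have $1-\chi\le\epsilon^2$ outside $K^+$ and $\chi\le\epsilon^2$ outside $K^-$.

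For $|\mathrm{Im}\,t|\le\pi/(4\rho)$, the number $y=\sinh\rho t$ satisfies $(\mathrm{Im}\,y)^2\le\frac12+(\mathrm{Re}\,y)^2$. The function $\tanh y$ is holomorphic and bounded in that region. The Lemma therefore applies with $j=1$, $J=[-0.9,0.9]$, $w^{-1}=O(\log L)$ and an absolute bound $M$. It realizes $R_{d_3}(\alpha\chi)$ and $R_{d_3}(\alpha(1-\chi))$ within $\epsilon$ using $O(L^2\log L)$ pulses.

*Joining the solutions.* Let $d^\pm$ be the axis $u_k[e_3]$ of Eq. (7) for $K^\pm$. Let $T_\pm$ be sequences of $O(L^2)$ pulses that approximate, on $K^\pm$, the links from $d^\pm$ to $e_3$. Form

$$
U=\Big(T_+R_{d^+}\big(\alpha(1-\chi)\big)T_+^{-1}\Big)\Big(T_-R_{d^-}(\alpha\chi)T_-^{-1}\Big),
$$

with the two middle rotations replaced by their pulse sequences.

On $K^+$, the first bracket is within $O(\epsilon)$ of $R_{e_3}(\alpha(1-\chi))$. Outside $K^+$, both are within $O(\epsilon)$ of the identity, whatever $T_+$ does there. Likewise, the second bracket is everywhere within $O(\epsilon)$ of $R_{e_3}(\alpha\chi)$.

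Hence $U$ is within $O(\epsilon)$ of $R_{e_3}(\alpha)$ for all momenta, and rescaling $\epsilon$ gives the stated bound. The ten directions are $(\pm\ell,\pm s,\pm s)$, $e_2$ and $e_3$. ∎

## IV. Concluding remarks

The discrepancies found in Ref. [3] belong to a single passage through the magnet, and the intrinsic coupling itself can remove them to any accuracy. The impossibility argued in Ref. [4] survives, for the present class of setups, in two precise forms: exact agreement is unattainable, and a magnet readout requires a restriction on the momenta.

Rotating the whole setup measures any component of $\hat S$. The reduced spin density matrix of Ref. [1] can therefore be determined in a given laboratory frame, for bounded energy, without measuring the momentum. This does not alter its lack of Lorentz covariance.

Because the bounds hold in operator norm, they also apply to entangled pairs. A singlet of Wigner spins with any momentum distribution of bounded energy gives a Clauser-Horne-Shimony-Holt value of at least $2\sqrt2-16\epsilon$.

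These are results of principle. The plane waves and the magnet are idealized, the constants are not optimized, and the schedule of Sec. III A has a duration that grows exponentially with $N$. In Theorem 2 the number and shapes of the pulses are independent of the energy, but their delays must be adapted to the speeds present. Charged particles were not treated. Finally, the optimal number of pulses is located only between the orders $\log(1/\epsilon)$ and $\log^2(1/\epsilon)$, and closing this gap remains open.
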